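\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\hat{\mathcal{O}}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}_{\dR}}
\newcommand{\OC}{\mathcal{O}\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\tS}{\tilde{S}}
\DeclareMathOperator{\Lie}{Lie}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[subsubsection]{Lemma}
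\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\title[Geometric Sen, Kodaira--Spencer, and Taylor's formula]{Geometric Sen lifts Kodaira--Spencer by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Howe's theorem that, for a de Rham torsor, the Kodaira--Spencer morphism has exactly one lift along the Hodge--Tate filtration, namely the geometric Sen morphism. On a toric chart, Taylor's formula gives generators of the Hodge--Tate filtration whose Galois orbits are polynomial. The linear terms of these polynomials compute both morphisms. From geometric Sen theory we need only the construction of the morphism itself.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Pan \cite{Pan} and Rodr\'iguez Camargo \cite{RC} attach to a $p$-adic Lie torsor over a smooth rigid analytic variety its geometric Sen morphism, by differentiating the Galois action in a toric tower. It has been determined for modular curves \cite{Pan}, global and local Shimura varieties \cite{RC2,DRC}, and covers of abelian varieties \cite{BCH}. Howe \cite{Howe} then showed that, for every de Rham torsor, it is the unique lift of the Kodaira--Spencer morphism.

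This note gives a simpler proof of Howe's result (Theorem \ref{thm.main}), in the same generality. The proof in \cite{Howe} goes through the $p$-adic Simpson correspondence and the Sen operator of a period sheaf of infinite rank. We instead write down enough analytic vectors in closed form and differentiate their orbits.

\subsection{Statement of the main result}\label{ss.statement}
Throughout, $L/\Qp$ is a complete discretely valued field with perfect residue field, and $S$ is a smooth rigid analytic variety over $L$ with tangent bundle $T_S$. We fix a connected linear algebraic group $G/\Qp$ with Lie algebra $\mathfrak{g}$, an open subgroup $K\leq G(\Qp)$, and a pro-\'etale $K$-torsor $\tS/S$.

\subsubsection{The geometric Sen morphism}
Twisting by $\tS$ turns an algebraic representation $W$ of $G$ into a $\Qp$-local system $\bL_W$. Let $\tg$ be the local system coming from the adjoint representation, and put $\cA=\tg\otimes_{\Qp}\hO$. The geometric Sen morphism is an $\hO$-linear map on $S_\proet$,
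\[ \kappa_{\tS}\colon T_S\otimes_{\cO}\hO\longrightarrow \cA(-1). \]

\subsubsection{de Rham torsors and the Kodaira--Spencer morphism}
Assume that $\tS$ is de Rham, meaning that every $\bL_W$ is de Rham in the sense of \cite{Sch}. There is then an associated filtered $G$-torsor with integrable connection $\tS_\dR$, with adjoint bundle $\tg_\dR$. The failure of the connection to preserve the Hodge filtration is recorded by the Kodaira--Spencer morphism
\[ \kappa_{\tS_\dR}\colon T_S\longrightarrow \gr^{-1}\tg_\dR. \]

\subsubsection{The comparison}
The Hodge--Tate filtration of $\cA$ has graded pieces $\gr^j_\HT\cA=\gr^{-j}\tg_\dR\otimes_\cO\hO(j)$. Projection onto the piece $j=1$ gives
\[ q\colon (\Fil^1_\HT\cA)(-1)\longrightarrow \gr^{-1}\tg_\dR\otimes_\cO\hO. \]

\begin{maintheorem}[Howe \cite{Howe}]\label{thm.main}
If $\tS/S$ is de Rham, then $\kappa_{\tS}$ takes values in $(\Fil^1_\HT\cA)(-1)$ and satisfies
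\[ q\circ\kappa_{\tS}=\kappa_{\tS_\dR}\otimes 1. \]
No other $\hO$-linear map $T_S\otimes_\cO\hO\to(\Fil^1_\HT\cA)(-1)$ on $S_\proet$ satisfies this equation.
\end{maintheorem}

\subsubsection{Sketch of proof}\label{sss.sketch}
Suppose there is a single toric coordinate $T$. Let $\cV$ be the filtered bundle associated to $\bL=\bL_W$, let $D=\nabla_{T\partial/\partial T}$, and let $u=\log(T/[T^\flat])$. For $v\in\Fil^{-j}\cV$, the Taylor series $t^je^{-uD}v$ is horizontal and lies in $\Fil^0$, so it defines a section $s_j(v)$ of $\bL\otimes\hO$. This section lifts $\bar v\otimes t^j\in\gr^j_\HT$. The toric Galois group acts by $\gamma_a(u)=u-at$, so
\[ \gamma_a\, s_j(v)=s_j(v)+a\,s_{j+1}(Dv)+\tfrac{a^2}{2}\,s_{j+2}(D^2v)+\cdots, \]
and the sum is finite. By definition, the Sen operator extracts the coefficient of $a$. It therefore raises the Hodge--Tate filtration by one, and on graded pieces it is $\bar v\mapsto\overline{Dv}$, which is the Kodaira--Spencer map.

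\subsubsection{Relation to earlier work}
In \cite{Howe}, $\bL\otimes\hO$ is realized as the kernel of a Higgs complex with coefficients in $\OC=\gr^0\OB$. Its Sen operator is then deduced from that of $\OC$, computed in \cite[Proposition 3.5.2]{RC}, using the compatibility of Sen operators with subobjects and tensor products. Our proof needs neither this complex, nor that proposition, nor those compatibilities. Existence of the lift follows from the definitions of the objects in the statement and the binomial theorem. For uniqueness we give Howe's weight argument in condensed form.

The individual tools are not new. The Taylor series for horizontal sections is classical; see the proof of \cite[Proposition 8.9]{Katz}. The rule $\gamma_a(u)=u-at$ is standard, and it also underlies the formula for the Sen operator of $\OC$. That the toric Galois action is the exponential of a Higgs field is the basis of the local $p$-adic Simpson correspondence (\cite{Fal}, \cite[\S2]{LZ}); see \cite{Yu} for a version over $\mathbb{B}^+_\dR$. What we add is the observation that, applied to the Hodge filtration, these tools prove Theorem \ref{thm.main} with no correspondence in between.

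\subsection{Examples and applications}

\begin{example}[The Kummer extension]
On the circle $|T|=1$, let $\cV$ have basis $e_0,e_1$, with $e_j$ in filtration degree $-j$, $De_0=e_1$, and $De_1=0$. The Taylor series of \S\ref{sss.sketch} are $x_0=e_0-ue_1$ and $x_1=te_1$. Their $\Qp$-span is the Kummer extension of $\Qp$ by $\Qp(1)$ attached to $T$, and $\gamma_ax_0=x_0+ax_1$. Thus the Sen operator sends $x_0$ to $x_1$, while the Kodaira--Spencer map sends $\bar e_0$ to $\bar e_1$.
\end{example}

\subsubsection{Perfectoidness}
Injectivity of $\kappa_{\tS}$ at geometric points is the hypothesis of He's stalkwise perfectoidness theorem \cite{He}. As Howe notes, Theorem \ref{thm.main} shows that it follows from injectivity of $\kappa_{\tS_\dR}$. Our formula makes the converse visible too: the two morphisms have the same kernel at every geometric point (Remark \ref{rem.kernel}). We refer to \cite[\S1.2]{Howe} for applications to period domains and period maps.

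\subsection{Outline}
Section \ref{s.definitions} recalls the definitions of the objects in Theorem \ref{thm.main}. Section \ref{s.proof} contains the proof.

\section{Filtered bundles, lattices, and toric charts}\label{s.definitions}

Fix a faithful representation $W$ of $G$, and put $\bL=\bL_W$ and $\cE=\bL\otimes_{\Qp}\hO$. All filtrations are decreasing, and those on vector bundles are locally finite. We write $t$ for a local generator of $\Zp(1)\subset\mathbb{B}^+_\dR$.

\subsection{The Kodaira--Spencer morphism}\label{ss.KS}
That $\bL$ is de Rham means that there is a filtered vector bundle $\cV$ on $S$, with an integrable connection $\nabla$ satisfying Griffiths transversality, and an identification
\begin{equation}\label{eq.dR}
\bL\otimes_{\Qp}\OB=\cV\otimes_\cO\OB
\end{equation}
respecting filtrations and connections. As $W$ ranges over all representations, $W\mapsto\cV$ is an exact tensor functor to filtered bundles with connection, and \eqref{eq.dR} is natural and compatible with tensor products (see \cite[\S\S7--8]{Sch} and \cite[\S3]{LZ}). This functor is the filtered torsor $\tS_\dR$.

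In particular, $\tg_\dR$ acts on $\cV$. Exactness, applied to $\mathfrak g\subseteq\mathrm{End}(W)$, makes $\gr\,\tg_\dR$ a subbundle of $\mathcal{E}nd(\gr\,\cV)$. For a vector field $\partial$, the section $\kappa_{\tS_\dR}(\partial)$ of $\gr^{-1}\tg_\dR$ is the one that acts by
\begin{equation}\label{eq.KS}
\gr^{-j}\cV\longrightarrow\gr^{-j-1}\cV,\qquad \bar v\longmapsto\overline{\nabla_\partial v}.
\end{equation}

\subsection{The Hodge--Tate filtration}\label{ss.HT}
The horizontal sections of \eqref{eq.dR} contain two $\mathbb{B}^+_\dR$-lattices,
\[ \bM=\bigl(\Fil^0(\cV\otimes\OB)\bigr)^{\nabla=0}=\bL\otimes\mathbb{B}^+_\dR,
\qquad \bM_0=(\cV\otimes\OB^+)^{\nabla=0}. \]
We have $\bM/t\bM=\cE$, and reduction modulo $\Fil^1\OB^+$ gives $\bM_0/t\bM_0=\cV\otimes\hO$. By \cite[Proposition 7.9]{Sch}, the image of $\bM\cap t^j\bM_0$ in $t^j\bM_0/t^{j+1}\bM_0=\cV\otimes\hO(j)$ is $\Fil^{-j}\cV\otimes\hO(j)$. As in \cite[\S2.2]{CS}, one defines $\Fil^j_\HT\cE$ to be the image of $\bM\cap t^j\bM_0$ in $\cE$, and reduction modulo $t^{j+1}\bM_0$ induces the Hodge--Tate comparison
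\begin{equation}\label{eq.HT}
\gr^j_\HT\cE=\gr^{-j}\cV\otimes_\cO\hO(j).
\end{equation}
(Remark \ref{rem.conventions} checks that this agrees with the description in \cite{Howe}.)

The same definitions apply to $\tg$. The actions of $\tg$ on $\bL$ and of $\tg_\dR$ on $\cV$ correspond under \eqref{eq.dR}, so they respect both lattices. Hence the action of $\cA$ on $\cE$ is filtered, and \eqref{eq.HT} identifies its associated graded with the action of $\gr\,\tg_\dR$ on $\gr\,\cV$. By \S\ref{ss.KS}, it follows that
\begin{equation}\label{eq.faithful}
\gr_\HT\cA\ \text{ acts faithfully on }\ \gr_\HT\cE.
\end{equation}

\subsection{The geometric Sen morphism}\label{ss.Sen}
The construction is \'etale local. Take $S$ to be a sufficiently small affinoid with a toric chart $(T_1,\dots,T_d)$, that is, a map to the torus $|T_1|=\dots=|T_d|=1$ composed of rational embeddings and finite \'etale maps. The vector fields $\partial_i=T_i\,\partial/\partial T_i$ form a basis of $T_S$. Let $S_\infty\to S$ be the affinoid perfectoid pro-\'etale cover obtained by extending scalars to $\overline L$ and adjoining compatible roots $T_i^{1/p^n}$. Choose compatible primitive roots of unity $\epsilon=(\zeta_{p^n})_n$ and take $t=\log[\epsilon]$. The Galois group of $S_\infty/S_{\overline L}$ is
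\[ \Gamma=\{\gamma_a : a\in\Zp^d\},\qquad \gamma_a\bigl(T_i^{1/p^n}\bigr)=\zeta_{p^n}^{a_i}\,T_i^{1/p^n}. \]

Put $X_i=t\,\kappa_{\tS}(\partial_i)\in\cA(S_\infty)$. By construction \cite[Theorems 1.0.3 and 1.0.4, \S3.2]{RC}, $\kappa_{\tS}$ acts on $\cE$ as the $\hO$-linear extension of the action of $\Lie\Gamma$ on locally analytic vectors. That is,
\begin{equation}\label{eq.Sen}
X_i\,x=\frac{\partial}{\partial a_i}\Big|_{a=0}\gamma_a(x)
\end{equation}
for every $x\in\cE(S_\infty)$ whose orbit map $a\mapsto\gamma_a(x)$ is locally analytic. We will only meet polynomial orbit maps.

\section{Proof of Theorem \ref{thm.main}}\label{s.proof}

\subsection{Uniqueness of the lift}
The difference $f$ of two lifts takes values in $(\Fil^2_\HT\cA)(-1)$. Suppose it takes values in $(\Fil^k_\HT\cA)(-1)$, with $k\geq2$. Its projection to $(\gr^k_\HT\cA)(-1)$ is a section over $S$ of $\Omega^1_S\otimes\gr^{-k}\tg_\dR\otimes\hO(k-1)$, which locally on $S$ is a sum of copies of $\hO(k-1)$. For $n\geq1$, the sheaf $\hO(n)$ has no nonzero section over any open subset of $S$ \cite[Corollary 6.19]{Sch}. So $f$ takes values in $(\Fil^{k+1}_\HT\cA)(-1)$, and by induction $f=0$.

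\subsection{Computation of the geometric Sen morphism}
The remaining assertions can be checked on a pro-\'etale cover. We may therefore work on $S_\infty$ as in \S\ref{ss.Sen}, and assume that the graded pieces of $\cV$ are free. Put $V=\cV(S)$ and choose $r$ with $\Fil^{-r}V=V$. The operators $\nabla_i=\nabla_{\partial_i}$ on $V$ commute, by integrability.

Let $T_i^\flat=(T_i^{1/p^n})_n$. The ring $B=\OB^+(S_\infty)$ is complete for its filtration \cite[Proposition 6.10 and corrigendum]{Sch}, and $T_i/[T_i^\flat]\in1+\Fil^1B$. We can thus define $u_i=\log(T_i/[T_i^\flat])\in\Fil^1B$. Since $[T_i^\flat]$ is horizontal and $\gamma_a[T_i^\flat]=[\epsilon^{a_i}][T_i^\flat]$, we have
\begin{equation}\label{eq.u}
\partial_i(u_k)=\delta_{ik},\qquad \gamma_a(u_i)=u_i-a_it.
\end{equation}
For $v\in V$, consider the Taylor series, in multi-index notation,
\[ \tau(v)=\sum_{n\in\mathbb N^d}\nabla^nv\otimes\frac{(-u)^n}{n!}\ \in\ V\otimes_{\cO(S)}B. \]

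\begin{lemma}\label{lem.main}
Let $j\in\mathbb Z$ and $v\in\Fil^{-j}V$. Then $t^j\tau(v)$ is a section of $\bM\cap t^j\bM_0$. Its image $s_j(v)$ in $\Fil^j_\HT\cE$ has class $\bar v\otimes t^j$ in $\gr^j_\HT\cE$, and
\begin{equation}\label{eq.key}
X_i\,s_j(v)=s_{j+1}(\nabla_iv).
\end{equation}
\end{lemma}

\begin{proof}
By the Leibniz rule and \eqref{eq.u}, the derivative of $\tau(v)$ along $\partial_i$ is $\tau(\nabla_iv)-\tau(\nabla_iv)=0$. So $\tau(v)$ lies in $\bM_0$, and it reduces to $v$ in $\cV\otimes\hO$. By Griffiths transversality, the $n$th term of $t^j\tau(v)$ lies in $\Fil^{-j-|n|}\cV\otimes\Fil^{j+|n|}\OB$. The sum of all terms with $j+|n|\geq r$ lies in $\cV\otimes\Fil^r\OB$. Hence $t^j\tau(v)$ lies in $\Fil^0$, and so in $\bM$. Its class in $\gr^j_\HT\cE$ is $\bar v\otimes t^j$ by the definition of \eqref{eq.HT}.

Since $\gamma_a$ fixes $V$ and $t$, the binomial theorem and \eqref{eq.u} give
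\[ \gamma_a\bigl(t^j\tau(v)\bigr)=t^j\sum_n\nabla^nv\otimes\frac{(at-u)^n}{n!}
=\sum_m\frac{a^m}{m!}\,t^{j+|m|}\,\tau(\nabla^mv), \]
where the series converge for the filtration on $t^jB$. The terms with $j+|m|>r$ sum to a section of $t^{r+1}\bM_0$, which is contained in $t\bM$ because $\Fil^{-r}V=V$. In $\cE=\bM/t\bM$ we therefore have
\[ \gamma_a\bigl(s_j(v)\bigr)=\sum_{|m|\leq r-j}\frac{a^m}{m!}\,s_{j+|m|}(\nabla^mv), \]
and $s_k=0$ for $k>r$. This is a polynomial in $a$ in which the coefficient of $a_i$ is $s_{j+1}(\nabla_iv)$. Now apply \eqref{eq.Sen}.
\end{proof}

We can now finish the proof. The classes $\bar v\otimes t^k$ generate $\gr^k_\HT\cE$, so the sections $s_k(v)$ with $k\geq j$ generate $\Fil^j_\HT\cE$ over $\hO$. By \eqref{eq.key}, $X_i$ maps $\Fil^j_\HT\cE$ into $\Fil^{j+1}_\HT\cE$ for every $j$, and the induced map on graded pieces is
\[ \bar v\otimes t^j\longmapsto\overline{\nabla_iv}\otimes t^{j+1}. \]

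If $X_i\in\Fil^k_\HT\cA$ with $k\leq0$, then its class in $\gr^k_\HT\cA$ acts by zero on $\gr_\HT\cE$, so it vanishes by \eqref{eq.faithful}. By induction, $X_i\in\Fil^1_\HT\cA$. By \eqref{eq.KS}, its class in $\gr^1_\HT\cA$ acts in the same way as $\kappa_{\tS_\dR}(\partial_i)\otimes t$, so the two are equal, again by \eqref{eq.faithful}. As $X_i=t\,\kappa_{\tS}(\partial_i)$ and the $\partial_i$ form a basis of $T_S$, Theorem \ref{thm.main} follows. \qed

\begin{remark}\label{rem.kernel}
The Leibniz rule gives $\tau(fv)=\tau(f)\tau(v)$ for $f\in\cO(S)$, where $\tau(f)\in\mathbb B^+_\dR(S_\infty)$ lifts $f$. So $s_j$ is $\cO(S)$-linear. It kills any $v\in\Fil^{1-j}V$, since then $t^{j-1}\tau(v)$ already lies in $\bM$. Together the $s_j$ therefore define a map $\gr\,\cV\otimes\hO\to\cE$ over $S_\infty$, which is an isomorphism because it is one on graded pieces. By \eqref{eq.key}, it carries $\kappa_{\tS_\dR}(\partial_i)$ to $X_i$. As $W$ is faithful, $\kappa_{\tS}$ and $\kappa_{\tS_\dR}$ have the same kernel at every geometric point.
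\end{remark}

\begin{remark}\label{rem.conventions}
In \cite{Howe}, the Hodge--Tate filtration is described through the inclusion
\[ \cE\subseteq\gr^0(\cV\otimes\OB)=\bigoplus_k\gr^{-k}\cV\otimes\gr^k\OB. \]
Its $j$th step consists of the sections whose components of index $k<j$ vanish, and the comparison map takes the component of index $j$. This agrees with \S\ref{ss.HT}. Indeed, the $n$th term of $t^j\tau(v)$ contributes only to the index $j+|n|$, so $s_j(v)$ equals $\bar v\otimes t^j$ plus components of higher index. Hence $\Fil^j_\HT\cE$ lies in the $j$th step just described, and the two comparison maps agree on it. Since \eqref{eq.HT} is injective and $\hO(j)\subseteq\gr^j\OB$, the identity of $\cE$ induces an injection between the two associated gradeds. The two finite filtrations therefore coincide.
\end{remark}

\end{document}
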